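\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\ind}[1]{\mathbf 1[#1]}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\AR}{\mathsf{AR}}
\newcommand{\APC}{\mathsf{APC}}
\newcommand{\ARC}{\mathsf{ARC}}
\newcommand{\MYER}{\mathsf{Myerson}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Neg}{\mathsf{Neg}}
\newcommand{\poly}{\operatorname{poly}}

\title{Approximation Schemes for Bidder Subset Selection\\ without a Profit Margin}
\author{Claude}
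\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller chooses which bidders to admit to a single-item auction, subject to a capacity constraint or at a cost per invitation. For the second price auction with anonymous reserve, Bei, Gravin, Lu and Tang [SODA 2023] gave a $\pi^2/6$-approximation in the first model. In the second they gave an $O(1+1/\delta)$-approximation, assuming that the revenue of the optimal solution is at least $1+\delta$ times its cost. They asked whether a constant factor is possible without this assumption.

We give a deterministic polynomial time approximation scheme (PTAS) for revenue minus cost. It needs no assumption on the margin and allows a capacity constraint at the same time. In the two settings covered by the earlier guarantees we obtain an efficient PTAS, and we show that neither admits an FPTAS unless $\mathrm P=\mathrm{NP}$. We also settle the other two questions that Bei et al.\ left open about invitation costs: anonymous pricing has an FPTAS, whereas the Myerson auction is NP-hard to approximate within $n^{1-\eps}$ for $n$ bidders.
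\end{abstract}

\section{Introduction}

An advertising platform often has more potential bidders than it can afford to put in an auction. Time limits cap the number of participants, and maintaining a relationship with a bidder costs money. Bei, Gravin, Lu and Tang~\cite{BGLT} modeled both concerns. The seller knows the value distributions of $n$ independent bidders and selects a set of them before any value is drawn. Either the set has size at most $m$, or the seller pays $c_i$ for each selected bidder $i$.

Their main subject is the second price auction with anonymous reserve ($\AR$), and their algorithms use anonymous pricing ($\AP$) as a proxy for it. Under a capacity constraint this loses a factor $\pi^2/6$. With costs it can lose much more, because the profit may be a tiny difference between two large numbers. Their guarantee therefore requires the \emph{$\delta$-surplus condition}: an optimal set has revenue at least $1+\delta$ times its cost. Without it, the proxy can lose a factor $\Omega(\sqrt n)$~\cite[Theorem 4.4]{BGLT}.

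\subsection{Our Contributions}

Recall that a PTAS finds a solution worth at least $1-\eps$ times the optimum, in polynomial time for every fixed $\eps>0$. On inputs of length $L$, an EPTAS does so in time $f(\eps)\poly(L)$ and an FPTAS in time $\poly(L/\eps)$. All our algorithms are deterministic.

\paragraph{Bidder selection with capacity constraints.}
We improve the ratio $\pi^2/6$ for $\AR$ to an EPTAS (Corollary~\ref{cor:eptas}). The same algorithm is an EPTAS with costs under the $\delta$-surplus condition, for every fixed $\delta>0$. Neither result can be improved to an FPTAS unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:nofptas}).

\paragraph{Bidder selection with invitation costs.}
Our main result is a PTAS for $\AR$ with arbitrary costs and no surplus condition (Theorem~\ref{thm:main}). In other words, demand queries to the revenue of $\AR$ can be answered to any fixed relative accuracy. The proof charges the profit to individual bidders and shows that, for a suitable near-optimal solution, their gains and losses do not cancel by much. This lets us replace the profit by a quadratic function that is convex on a hyperplane, which we linearize using a small sample of bidders.

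We also give an FPTAS for $\AP$ (Theorem~\ref{thm:ap}). For the Myerson auction, and for the welfare objective, we show that the trivial factor $n$ is essentially optimal (Theorem~\ref{thm:myerson}). These three theorems answer the three open questions on invitation costs in~\cite[Section 5]{BGLT}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Bei et al.~\cite{BGLT} & This paper\\ \hline
$\AR$, capacity constraint & $\pi^2/6$ & EPTAS; no FPTAS\\ \hline
$\AR$, costs, $\delta$-surplus & $O(1+1/\delta)$ & EPTAS; no FPTAS\\ \hline
$\AR$, arbitrary costs & open & PTAS; no FPTAS\\ \hline
$\AP$, arbitrary costs & $2$ & FPTAS\\ \hline
$\MYER$, arbitrary costs & open & no $n^{1-\eps}$-approximation\\ \hline
\end{tabular}
\caption{Approximation guarantees. The negative results assume $\mathrm P\ne\mathrm{NP}$.}
\end{table}

\subsection{Related Works}

\paragraph{Selecting random variables.}
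Choosing $m$ variables to maximize their expected maximum admits a PTAS~\cite{Chen} and an EPTAS~\cite{MNPR,SS}. Later schemes cover position auctions~\cite{GXZ} and top-$k$ sums under more general constraints~\cite{Liu}. These objectives correspond to welfare or to Myerson's revenue, without costs. For the second price auction with no reserve, Mehta et al.~\cite{MNPR} rule out every constant factor under the exponential time hypothesis or the planted clique hypothesis. We know of no earlier improvement on the guarantees of~\cite{BGLT} for $\AR$.

\paragraph{Value minus cost.}
Even for a monotone submodular function, value minus linear cost has no constant approximation unless $\mathrm P=\mathrm{NP}$~\cite{Singla}, and the standard guarantees are bi-criteria~\cite{SVW}. Dughmi et al.~\cite{DKLP} show that, for Pandora's box with batches and a positive setup cost, it is NP-hard even to decide whether the optimum is positive. Our model has no setup cost.

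\paragraph{Techniques from earlier work.}
Using the bids of removed bidders as a random reserve is an idea of~\cite[Claim 3.1]{BGLT}. Our sampling step is Maurey's empirical method~\cite{Pisier}, which Barman~\cite{Barman} applied to bilinear programs. Lemma~\ref{lem:trim} is the standard trimming of a dynamic program~\cite{Woeginger}. The EPTAS groups bidders into types, as in~\cite{MNPR,SS}, and the random variables in Theorem~\ref{thm:myerson} are adapted from the reductions of~\cite{MNPR}.

\section{Preliminaries}

There is a set $N=[n]$ of bidders with independent values $v_i\ge0$ and costs $c_i\ge0$. As in~\cite{MNPR,GXZ}, each distribution has finite support and is listed explicitly. All input numbers are rational, and $L$ is the input length. Let $V$ be the union of the supports. A set $S$ is \emph{feasible} if $|S|\le m$, where $m\ge1$. The capacity model is the case $c=0$ and the cost model is the case $m=n$.

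We write $c(S)=\sum_{i\in S}c_i$, and similarly for other quantities indexed by bidders. We let $x^\pm=\max(\pm x,0)$. Sums over $i\ne j$ run over ordered pairs. Define
\[
q_i(t)=\Pr[v_i\ge t],\quad Q_S(t)=\sum_{i\in S}q_i(t),\quad H_S(t)=\prod_{i\in S}(1-q_i(t)),\quad Z_S(t)=|\{i\in S:v_i\ge t\}|.
\]

\subsection{Auctions}

\paragraph{Anonymous Pricing.} The price $r$ earns $\AP_r(S)=r(1-H_S(r))$.

\paragraph{Second Price Auction with Anonymous Reserve.} If the highest value is at least $r$, that bidder wins and pays the larger of $r$ and the second highest value. The revenue is
\begin{equation}\label{eq:ar}
\AR_r(S)=r\Pr[Z_S(r)\ge1]+\int_r^\infty\Pr[Z_S(t)\ge2]\dd t .
\end{equation}
The profits of the two formats are $\APC_r(S)=\AP_r(S)-c(S)$ and $\ARC_r(S)=\AR_r(S)-c(S)$. Omitting the subscript means maximizing over $r$. The maximum is attained in $V$, so all these quantities can be computed exactly in polynomial time. We let $\OPT$ be the largest $\ARC(S)$ over feasible $S$.

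\paragraph{Myerson Auction.} Let a bidder have values $u_1>u_2>\cdots$, and put $\pi_l=\Pr[v\ge u_l]$ and $u_0=\pi_0=0$. Her virtual value at $u_l$ is $\phi(u_l)=(u_l\pi_l-u_{l-1}\pi_{l-1})/(\pi_l-\pi_{l-1})$. If each $\phi_i$ is nondecreasing in the value, the optimal revenue is $\MYER(S)=\E[\max_{i\in S}\phi_i(v_i)^+]$~\cite{Myerson,Elkind}.

\subsection{Simple Observations}

Every bidder faces a price independent of her own value, so $\max_{i\in S}\AR(\{i\})\le\AR(S)\le\sum_{i\in S}\AR(\{i\})$. With $\OPT_1=\max_i\ARC(\{i\})^+$, it follows that
\begin{equation}\label{eq:single}
\OPT_1\le\OPT\le n\OPT_1 .
\end{equation}

\begin{lemma}\label{lem:trim}
Suppose each bidder $i$ has a rational weight $\lambda_i$ and an affine map $f_i:\mathbb Q^d\to\mathbb Q^d$ with nonnegative coefficients. Let the \emph{state} $x(U)$ be obtained from a given $x_0\in\mathbb Q^d_{\ge0}$ by applying the maps $f_i$, $i\in U$, in increasing order of $i$. Let $\gamma\in(0,1)$, and let $L'$ be the length of these data. In time $(L'/\gamma)^{O(d)}$ one can list sets so that, for every $U$, some listed $U'$ satisfies
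\[
|U'|=|U|,\qquad \lambda(U')\ge\lambda(U),\qquad (1-\gamma)x(U)\le x(U')\le x(U)/(1-\gamma).
\]
\end{lemma}
\begin{proof}
Start with $\{\emptyset\}$ and process the bidders in order. At step $i$, add $U\cup\{i\}$ for every current $U$. Group the sets by cardinality and by the values $\lfloor\log_{1+\gamma/n}x_j\rfloor$, $j\in[d]$, with a separate label for $x_j=0$. Keep one set of largest weight in each group.

Nonzero coordinates lie between $2^{-\poly(L')}$ and $2^{\poly(L')}$, which bounds the number of groups. The maps $f_i$ preserve coordinatewise multiplicative closeness. By induction, the final error is a factor of at most $(1+\gamma/n)^n\le1/(1-\gamma)$.
\end{proof}

In particular, a coordinate of the state may be a sum or a product of nonnegative numbers over $U$.

\section{Capacity Constraint}

\subsection{An Efficient Approximation Scheme}

We prove a statement that also allows costs, with an error proportional to the revenue.

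\begin{theorem}\label{thm:eptas}
In time $f(\eps)\poly(L)$ one can find a feasible set $\widehat S$ such that $\ARC(\widehat S)\ge(1-\eps)\AR(S)-c(S)$ for every feasible $S$.
\end{theorem}
\begin{proof}
We list feasible candidates, including $\emptyset$, and return the most profitable one. Fix a feasible $S$ with $\AR(S)>0$. After rescaling $\eps$, it suffices to list a set $S'$ with $c(S')\le c(S)$ and $\AR(S')\ge(1-O(\eps))\AR(S)$. Assume that $1/\eps\ge4$ is an integer.

Guess an optimal reserve $r\in V$ for $S$, and a power of two $R$ with $\AR(S)\le R<2\AR(S)$. There are $\poly(L)$ choices. Conditioning on the first bidder whose value reaches $t$ gives
\[
\Pr[Z_S(t)\ge2]\le\Pr[Z_S(t)\ge1]^2\le R^2/t^2 .
\]
So the range $t>R/\eps$ contributes at most $\eps R$ to the integral in~\eqref{eq:ar}. If $r>R/\eps$, then $\AP_r(S)\ge\AR(S)-\eps R$. In this case Lemma~\ref{lem:trim} lists a suitable $S'$: take weights $-c_i$, accuracy $\eps$, and the state $1-H_U(r)$, whose maps are $x\mapsto(1-q_i(r))x+q_i(r)$.

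Now suppose $r\le R/\eps$. Let $J=\eps^{-2}$ and $t_j=r+j\eps R$ for $0\le j\le J$. Put $\pi_0(U)=\Pr[Z_U(t_0)\ge1]$, and $\pi_j(U)=\Pr[Z_U(t_j)\ge2]$ for $j\ge1$. The Riemann sum $r\pi_0(U)+\eps R\sum_{j\ge1}\pi_j(U)$ is at most $\AR_r(U)$, and for $U=S$ it is at least $\AR(S)-2\eps R$. Its coefficients add up to at most $2R/\eps$. Hence it suffices to achieve $\pi_j(S')\ge\pi_j(S)-O(\eps^2)$ for all $j$.

Let every bidder be absent independently with probability $\eps^2$. This lowers each $\pi_j$ by at most $2\eps^2$, to a value $\tilde\pi_j$. Put $p_{ij}=(1-\eps^2)q_i(t_j)$, $x_{ij}=-\ln(1-p_{ij})$ and $y_{ij}=p_{ij}/(1-p_{ij})$. Then $x_{ij},y_{ij}\in[0,\eps^{-2}]$ and $y_{ij}\le x_{ij}/\eps^2$. Summing these over $i\in U$, we have
\[
1-\tilde\pi_0(U)=e^{-x_0(U)},\qquad 1-\tilde\pi_j(U)=e^{-x_j(U)}(1+y_j(U))\quad(j\ge1).
\]
Choose $C=C(\eps)$ with $e^{-x}(1+x/\eps^2)\le\eps^2$ for all $x\ge C-1$. For each $j$, guess either that $x_j(S)\ge C$, or two grid intervals of length $\eps^2$ containing $x_j(S)$ and $y_j(S)$. The number of guesses depends only on $\eps$. Any $S'$ that meets these constraints up to an additive $\eps^2$ has $\tilde\pi_j(S')\ge\tilde\pi_j(S)-O(\eps^2)$. This remains true if the logarithms are replaced by rationals with error at most $\eps^2/n$, and we do so.

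The constraints bound at most $D=2(J+1)$ linear forms. Partition $[0,\eps^{-2}]^D$ into cubes of side $\eps^2/(2D)$, and call the cube containing $(x_{ij},y_{ij})_j$ the \emph{type} of $i$. Minimize $\sum_ic_iu_i$ over $u\in[0,1]^n$, subject to the guessed constraints, to $\sum_iu_i\le m$, and to the sum of the $u_i$ in each type being an integer. The set $S$ gives a feasible point. The number of integer variables depends only on $\eps$, so Lenstra's algorithm for mixed integer programs~\cite{Lenstra} solves this in time $f(\eps)\poly(L)$.

Fix the optimal integer sums and take an optimal vertex of the remaining linear program. A type with a fractional variable has at least two of them, so the vertex has at most $2D$ fractional variables. Within each type, move the fractional mass to the cheapest of the fractional bidders. The result is a set $S'$ with $|S'|\le m$ and $c(S')\le c(S)$, and each linear form has changed by at most $\eps^2$.
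\end{proof}

Under the $\delta$-surplus condition, an optimal set has revenue at most $(1+1/\delta)\OPT$. We obtain the following.

\begin{corollary}\label{cor:eptas}
$\AR$ admits an EPTAS under a capacity constraint. It also admits an EPTAS with invitation costs under the $\delta$-surplus condition, for every fixed $\delta>0$.
\end{corollary}

\subsection{No Fully Polynomial Scheme}

\begin{theorem}\label{thm:nofptas}
Unless $\mathrm P=\mathrm{NP}$, there is no FPTAS for $\AR$ in the capacity model or in the cost model. The latter holds even under the $1$-surplus condition.
\end{theorem}
\begin{proof}
We reduce from the problem of deciding whether a graph on $[n]$ with edges $e=1,\dots,J$ has a clique of size $k\le n$. Let $\rho=1/(8J)$, $\theta=\rho^2/J$, $p=\theta/(2n^3)$ and $b_e=(2(J-e)+1)\rho$. Split $(1,2]$ into $J$ equal intervals, one per edge, and split each into two halves. All intervals are closed on the right.

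Vertex $i$ becomes a bidder with $q_i=p$ on $(0,1]$ and $q_i=0$ beyond $2$. On the two halves of interval $e$, the function $q_i$ equals $p(b_e+\rho\ind{i\in e})$ and $p(b_e-\rho\ind{i\in e})$, respectively. It is nonincreasing, and for $i\ne j$,
\[
\int_1^2q_iq_j\dd t=p^2\bigl(\beta+\theta\,\ind{i,j\text{ are adjacent}}\bigr),\qquad\text{where }\beta=\frac1J\sum_eb_e^2\le\frac1{16}.
\]
Add a bidder $0$ of cost zero whose value is $0$ or $1$ with equal probability.

Without bidder $0$, or with a reserve above $1$, the revenue is at most $2np<1/4$. So we only need to consider sets $U\cup\{0\}$ with reserve $1$. Let $U$ have $s$ vertices and span $e(U)$ edges. The Bonferroni inequalities applied to~\eqref{eq:ar} give, up to an error of at most $n^3p^3/3=\theta p^2/6$,
\[
\AR(U\cup\{0\})\approx\tfrac12+\tfrac{sp}2-(\tfrac12-\beta)\tbinom s2p^2+\theta p^2e(U).
\]
In the capacity model take $m=k+1$. By monotonicity we may assume $s=k$.

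In the cost model give each vertex the cost $p/2-(\frac12-\beta)(k-\frac12)p^2$. Up to the same error, the profit is
\[
\tfrac12+p^2\Bigl(\tfrac12(\tfrac12-\beta)\bigl(k^2-(s-k)^2\bigr)+\theta e(U)\Bigr).
\]
Inside the parentheses, choosing $s\ne k$ loses at least $7/32$, while $\theta e(U)\le1/64$. The total cost is below $1/4$, so the $1$-surplus condition holds.

In both models a $k$-clique attains a known target value, and every other choice falls short of it by at least $\frac23\theta p^2$. Since $\OPT\le1$, an FPTAS run with $\eps=\theta p^2/2=1/\poly(n)$ would decide whether a $k$-clique exists.
\end{proof}

\section{Invitation Costs}

All algorithms in this section also respect the capacity constraint $|S|\le m$.

\subsection{Anonymous Pricing}

\begin{theorem}\label{thm:ap}
There is an FPTAS for maximizing $\APC(S)$ over feasible $S$.
\end{theorem}
\begin{proof}
Guess the optimal price $r\in V$, and let $b_i=rq_i(r)-c_i$. Adding $i$ to a set with sale probability $s$ changes the profit by $b_i-rq_i(r)s$. Hence $\APC_r(U)=b(U)-y(U)$, where the state $(s,y)$ starts at $(0,0)$ and is updated by
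\[
(s,y)\mapsto\bigl((1-q_i(r))s+q_i(r),\ y+rq_i(r)s\bigr).
\]
Let $U$ be optimal, with profit $X\ge0$. Each $b_i$ is at most $X$, so $y(U)\le b(U)\le nX$. Apply Lemma~\ref{lem:trim} with weights $b_i$ and $\gamma=\eps/(2n)$. It lists a feasible $U'$ with $\APC_r(U')\ge X-2\gamma y(U)\ge(1-\eps)X$.
\end{proof}

\subsection{Second Price Auction with Anonymous Reserve}

\begin{theorem}\label{thm:main}
For arbitrary costs and any capacity $m$, one can find a feasible set $S$ and a reserve $r$ with $\ARC_r(S)\ge(1-\eps)\OPT$ in time $(L/\eps)^{O(\eps^{-6})}$.
\end{theorem}

We prove the ratio $1-7\eps$, assuming that $1/\eps\ge8$ is an integer. The parameters are
\[
K=2/\eps^2,\qquad \eta=\eps/(81K),\qquad h=\lceil10^5K^{5/2}/\eps\rceil .
\]
By~\eqref{eq:single} we may assume $\OPT_1>0$. Replace $v_i$ by $v_i+i\zeta$, where $\zeta>0$ is chosen so that $n\zeta$ is smaller than both $\eps\OPT_1$ and every gap between points of $V$. This raises each $\AR(S)$ by an amount between $0$ and $\eps\OPT$. It therefore suffices to achieve the ratio $1-6\eps$ when \emph{all values are positive and the supports are pairwise disjoint}. We assume this from now on.

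\paragraph{Charging the profit to the bidders.}
Let $g_i(t)=tq_i(t)-c_i$. This is the profit from inviting $i$ alone at price $t$, so $g_i(t)\le\OPT$. Given $S$ and $r$, bidder $i\in S$ faces the price $P_i=\max(r,\max_{j\in S\setminus\{i\}}v_j)$. Introduce a dummy value $v_0=r$. Splitting according to who sets the price gives, for every function $\psi$,
\begin{equation}\label{eq:price}
\E[\psi(P_i)]=\sum_{j\in(S\cup\{0\})\setminus\{i\}}\E\bigl[\psi(v_j)\,\ind{v_j\ge r}\,H_{S\setminus\{i,j\}}(v_j)\bigr].
\end{equation}
Moreover,
\begin{equation}\label{eq:profit}
\ARC_r(S)=\sum_{i\in S}\E[g_i(P_i)]=\Pos-\Neg,
\end{equation}
where $\Pos=\sum_{i\in S}\E[g_i^+(P_i)]$ and $\Neg=\sum_{i\in S}\E[g_i^-(P_i)]$.

We first show that few bidders need to exceed the reserve.

\begin{lemma}\label{lem:few}
There are a feasible $S^*$ and $r\in V$ with $Q_{S^*}(r)\le K/2$ and $\ARC_r(S^*)\ge(1-2\eps)\OPT$.
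\end{lemma}
\begin{proof}
Let $(S_o,r_o)$ be optimal, with $r_o\in V$. Put each bidder of $S_o$ into a set $D$ independently with probability $\eps$. Let $S=S_o\setminus D$ and $r=\max(r_o,\max_{j\in D}v_j)$. The remaining bidders face the same random prices as before, so $\E[\ARC_r(S)]=(1-\eps)\OPT$ by~\eqref{eq:profit}.

A bidder of $S$ with $v_i\ge r$ has a higher value than every member of $D$. For fixed values, the expected number of such bidders is at most $\sum_{l\ge1}(1-\eps)^l\le1/\eps$. Thus $\E[Q_S(r)]\le1/\eps$, and $Q_S(r)>K/2$ has probability at most $\eps$. Since $\ARC_r(S)\le\OPT$ always, those outcomes contribute at most $\eps\OPT$ to $\E[\ARC_r(S)]$. One of the other outcomes has the required profit.
\end{proof}

The next lemma is the key step. If gains and losses were both large, a sparse random subset would beat $\OPT$, because its gains scale linearly with the sampling rate and its losses quadratically.

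\begin{lemma}\label{lem:cancel}
Let $S$ be feasible and $Q_S(r)\le K$. Define
\[
G(t)=\sum_{i\in S}g_i^+(t),\qquad \Lambda(t)=\sum_{i\ne j\in S}\E\bigl[g_i^-(v_j)\ind{v_j\ge t}\bigr],\qquad \sigma=\max\bigl(r,\max_{j\in S}v_j\bigr).
\]
Then:
\begin{enumerate}
\item[(a)] $G(t)\le4K\OPT+\Lambda(t)/K$ for every real $t\ge r$;
\item[(b)] $\E[\Lambda(\sigma)]\le\Neg$;
\item[(c)] $\Pos+\Neg\le27K\OPT-\frac53\ARC_r(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $U$ contain each $i\in S$ with $g_i(t)>0$ independently with probability $p=1/(2K)$. By~\eqref{eq:price} and~\eqref{eq:profit} with reserve $t$,
\[
\OPT\ge\ARC_t(U)\ge\sum_{i\in U}g_i(t)\bigl(1-Q_{U\setminus\{i\}}(t)\bigr)-\sum_{i\ne j\in U}\E\bigl[g_i^-(v_j)\ind{v_j\ge t}\bigr].
\]
Averaging over $U$ gives $\OPT\ge p(1-pK)G(t)-p^2\Lambda(t)$, which is (a).

(b) For $t$ in the support of $v_j$, disjointness of the supports gives $\Pr[\sigma\le t]\le\ind{t\ge r}H_{S\setminus\{i,j\}}(t)$. Now compare $\E[\Lambda(\sigma)]$ term by term with~\eqref{eq:price} for $\psi=g_i^-$.

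(c) At most $2K$ bidders of $S$ have $q_i(r)>1/2$, and each contributes at most $\OPT$ to $\Pos$. For any other bidder, the event $v_i<r$ has probability at least $1/2$, is independent of $P_i$, and implies $\sigma=P_i$. Hence $\E[g_i^+(P_i)]\le2\E[g_i^+(\sigma)]$. By (a) and (b),
\[
\Pos\le2K\OPT+2\E[G(\sigma)]\le10K\OPT+\Neg/4 .
\]
With $X=\Pos-\Neg=\ARC_r(S)$, this gives $\Neg\le(40K\OPT-4X)/3$. Finally, $\Pos+\Neg=2\Neg+X$.
\end{proof}

\paragraph{A quadratic objective.}
A \emph{guess} consists of
\begin{itemize}
\item a reserve $r\in V$;
\item a set $B$ of at most $K/\eta$ bidders;
\item a nondecreasing function $\omega$ from $V_r=V\cap[r,\infty)$ to $\{(1-\eta)^l:l=0,1,\dots,K/\eta\}$.
\end{itemize}
There are $L^{O(\eps^{-5})}$ guesses. Bidder $i$ is \emph{light} if $i\notin B$ and $q_i(r)\le\eta$. A set $T$ of light bidders \emph{fits} the guess if $B\cup T$ is feasible, $Q_{B\cup T}(r)\le K$, and
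\[
(1-\eta)^2\omega(t)\le H_T(t)\le\omega(t)/(1-\eta)\qquad\text{for all }t\in V_r .
\]

The \emph{correct} guess uses the pair $(S^*,r)$ of Lemma~\ref{lem:few}. It takes $B=\{i\in S^*:q_i(r)>\eta\}$ and $T^*=S^*\setminus B$, and it obtains $\omega$ by rounding $H_{T^*}$ up to a power of $1-\eta$. This is a valid guess, because $1-q\ge(1-\eta)^{q/\eta}$ for $0\le q\le\eta$. We have $(1-\eta)\omega\le H_{T^*}\le\omega$, so $T^*$ fits.

In~\eqref{eq:price} and~\eqref{eq:profit} for $S=B\cup T$, replace each factor $H_{T\setminus\{i,j\}}$ by $\omega$. The result is
\[
\Phi(T)=\sum_{i\in B\cup T}\ \sum_{j\in(B\cup T\cup\{0\})\setminus\{i\}}\E\bigl[g_i(v_j)\,\ind{v_j\ge r}\,H_{B\setminus\{i,j\}}(v_j)\,\omega(v_j)\bigr].
\]
If $T$ fits, then $\omega/H_{T\setminus\{i,j\}}$ lies in $[(1-\eta)^3,(1-\eta)^{-2}]\subseteq[1-3\eta,1+3\eta]$. Lemma~\ref{lem:cancel}(c) then gives
\begin{equation}\label{eq:close}
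\bigl|\Phi(T)-\ARC_r(B\cup T)\bigr|\le3\eta(\Pos+\Neg)\le\eps\OPT-5\eta\,\ARC_r(B\cup T).
\end{equation}

For a fixed guess, each term of $\Phi$ depends only on $i$ and $j$. Let $W=H_B\,\omega$ on $V_r$, and $W=0$ below $r$. There are efficiently computable rationals $\varphi_0,\varphi_i$ such that
\[
\Phi(T)=\varphi_0+\sum_{i\in T}\varphi_i+\frac12\sum_{i\ne j\in T}\Gamma_{ij},\qquad \Gamma_{ij}=\E[g_i(v_j)W(v_j)]+\E[g_j(v_i)W(v_i)].
\]
Since $W$ is nondecreasing, there is a measure $\mu$ on $V_r$ with $\mu([r,t])=W(t)$ for $t\in V_r$. Put $a_i=\E[W(v_i)]=\int q_i\dd\mu$. For $Y=\min(v_i,v_j)$ we have $\Gamma_{ij}=\E[YW(Y)]-c_ia_j-c_ja_i$, that is,
\begin{equation}\label{eq:kernel}
\Gamma_{ij}=\int\Bigl(s\,q_i(s)q_j(s)+\int_s^\infty q_i(t)q_j(t)\dd t\Bigr)\dd\mu(s)-c_ia_j-c_ja_i .
\end{equation}
Define $\Gamma_{ii}$ as the positive part of the right side of~\eqref{eq:kernel} for $j=i$. The integral in~\eqref{eq:kernel} is a Gram matrix, and taking positive parts only increases the diagonal. Therefore
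\begin{equation}\label{eq:psd}
z^\top\Gamma z\ge0\qquad\text{whenever }a^\top z=0 .
\end{equation}

\begin{lemma}\label{lem:size}
Let $M=1440K^{5/2}\OPT$. For the correct guess,
\[
\sum_{i\ne j\in T^*}|\Gamma_{ij}|\le M\qquad\text{and}\qquad\sum_{i\in T^*}\sqrt{\Gamma_{ii}}\le\sqrt M .
\]
\end{lemma}
\begin{proof}
We use the notation of Lemma~\ref{lem:cancel} for $S^*$. Its profit is nonnegative, so $\Pos+\Neg\le27K\OPT$ and $\Neg\le14K\OPT$. On $V_r$ we have
\begin{equation}\label{eq:dom}
W(t)\le2H_{S^*}(t)\le2\Pr[\sigma\le t].
\end{equation}
By~\eqref{eq:price}, the first sum in the lemma is thus at most $4(\Pos+\Neg)\le M$.

For the second sum, fix $i$ and $s\ge r$, and let $b(t)=\min(q_i(s),c_i/t)$. Then $b$ is nonincreasing and $\int_0^\infty b^2\dd t=2c_iq_i(s)$. For $t\ge s$ we have $q_i(t)^2-b(t)^2\le2q_i(t)g_i^+(t)/t$. Indeed, either $q_i(t)\le b(t)$, or $b(t)=c_i/t<q_i(t)$. Hence
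\begin{equation}\label{eq:diag}
s\,q_i(s)^2+\int_s^\infty q_i^2\dd t-2c_iq_i(s)\le2q_i(s)g_i^+(s)+2\int_s^\infty q_i(t)g_i^+(t)\frac{\dd t}t .
\end{equation}
Let $\tau=c(S^*)+\OPT$, and define
\[
\alpha_i=\E\Bigl[\ind{v_i\ge r}\max\bigl(1,\sqrt{v_i/\tau}\bigr)\Bigr],\qquad \beta_i(s)=g_i^+(s)+\int_s^\infty g_i^+(t)\sqrt\tau\,t^{-3/2}\dd t .
\]
For $t\ge r$ we have $q_i(t)\le\alpha_i\min(1,\sqrt{\tau/t})$. So the right side of~\eqref{eq:diag} is at most $2\alpha_i\beta_i(s)$, and $\Gamma_{ii}\le2\alpha_i\int\beta_i\dd\mu$. By Cauchy--Schwarz, it suffices to prove
\begin{equation}\label{eq:two}
\sum_{i\in S^*}\alpha_i\le3K\qquad\text{and}\qquad\sum_{i\in S^*}\int\beta_i\dd\mu\le240K^{3/2}\OPT .
\end{equation}

Write $Q=Q_{S^*}$. For $t\ge r$,
\[
\tau\ge\AR(S^*)\ge\AP_t(S^*)\ge t\bigl(1-e^{-Q(t)}\bigr)\ge\frac{tQ(t)}{1+Q(t)}\ge\frac{tQ(t)}{2K}.
\]
This gives the first bound in~\eqref{eq:two}:
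\[
\sum_{i\in S^*}\alpha_i=Q(r)+\int_\tau^\infty\frac{Q(\max(t,r))}{2\sqrt{\tau t}}\dd t\le K+\int_\tau^\infty K\sqrt\tau\,t^{-3/2}\dd t=3K .
\]

For the second bound, consider the nonincreasing function
\[
\Delta(s)=4K\OPT+\Lambda(s)/K+\bigl(c(S^*)-Ks\bigr)^+ .
\]
For $t\ge s\ge r$ we have $G(t)\le\Delta(s)$ by Lemma~\ref{lem:cancel}(a), and also $G(t)\le tQ(t)\le Kt$. Put $u=\max(s,\Delta(s)/K)$, so that $\tau\le Ks+\Delta(s)\le2Ku$. Use the bound $Kt$ on $[s,u]$, which is a single point unless $Ku=\Delta(s)$, and use the bound $\Delta(s)$ beyond $u$. We get
\[
\sum_{i\in S^*}\beta_i(s)\le\Delta(s)+4\Delta(s)\sqrt{\tau/u}\le6\sqrt K\,\Delta(s).
\]
Since $r\le P_i\le\sigma$, every outcome satisfies $\sum_{i\in S^*}g_i(P_i)\le K\sigma-c(S^*)$. Thus $\E[(c(S^*)-K\sigma)^+]\le\Neg$. Together with Lemma~\ref{lem:cancel}(b), this gives
\[
\E[\Delta(\sigma)]\le4K\OPT+\Neg/K+\Neg\le20K\OPT .
\]
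Finally, $\Delta$ is nonnegative and nonincreasing, so~\eqref{eq:dom} implies $\int\Delta\dd\mu\le2\E[\Delta(\sigma)]$. This proves~\eqref{eq:two}.
\end{proof}

\paragraph{Linearizing the objective.}
By~\eqref{eq:psd}, $\langle x,y\rangle=x^\top\Gamma y$ is a positive semidefinite form on the hyperplane $a^\perp$. Let $\|\cdot\|$ be its seminorm, and let $e_i$ be the standard basis vectors. A \emph{pivot} is a light bidder $\ell$ with $a_\ell>0$. Given a pivot, put
\[
\xi_i=e_i-\frac{a_i}{a_\ell}e_\ell\in a^\perp,\qquad d_i=\frac{\Gamma_{i\ell}}{a_\ell}-\frac{a_i\Gamma_{\ell\ell}}{2a_\ell^2}.
\]
Expanding shows that $\Gamma_{ij}=\langle\xi_i,\xi_j\rangle+a_id_j+a_jd_i$ for all light $i,j$. So for any $z\in a^\perp$, the weights $\lambda_i=\varphi_i-\Gamma_{ii}/2+\langle\xi_i,z\rangle$ satisfy
\begin{equation}\label{eq:linear}
\Phi(T)=\varphi_0-\tfrac12\|z\|^2+\lambda(T)+a(T)\,d(T)+\tfrac12\|\xi(T)-z\|^2 .
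\end{equation}
A \emph{sample} is an average of $h$ vectors, each equal to $0$ or to $(2n/w)\xi_i$ for a light $i$ and an integer $w\in[n+1]$. There are $L^{O(h)}$ pairs of a pivot and a sample.

We also allow the \emph{trivial pair}, for which all $\xi_i$, all $d_i$ and $z$ are zero. If $a(T)=0$, then $\Gamma$ vanishes on $T\times T$ by~\eqref{eq:kernel}. So~\eqref{eq:linear} holds for the trivial pair on all such $T$.

\begin{lemma}\label{lem:sample}
For the correct guess, suppose $A=a(T^*)>0$. Then there are a pivot and a sample $z$ with
\[
\|\xi(T^*)-z\|^2\le128M/h\qquad\text{and}\qquad A\sum_{i\in T^*}|d_i|\le6n^2M .
\]
\end{lemma}
\begin{proof}
All sums are over $T^*$. Choose $\ell\in T^*$ with probability $a_\ell/A$. We have $\xi_\ell=0$, and for $i\ne\ell$,
\[
\|\xi_i\|\le\sqrt{\Gamma_{ii}}+\frac{a_i}{a_\ell}\sqrt{\Gamma_{\ell\ell}}+\sqrt{2(a_i/a_\ell)|\Gamma_{i\ell}|}.
\]
Lemma~\ref{lem:size} and Cauchy--Schwarz give
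\[
\E_\ell\sum_i\|\xi_i\|\le2\sqrt M+\frac1A\sum_{i\ne\ell}\sqrt{2a_ia_\ell|\Gamma_{i\ell}|}\le(2+\sqrt2)\sqrt M .
\]
Also, $a_\ell<A/(2n)$ has probability at most $1/2$. By Markov's inequality, some $\ell$ satisfies both $\sum_i\|\xi_i\|\le8\sqrt M$ and $a_\ell\ge A/(2n)$. For this pivot,
\[
A\sum_i|d_i|\le2n\sum_i|\Gamma_{i\ell}|+2n^2\Gamma_{\ell\ell}\le6n^2M .
\]

Let $w_i=1+\lfloor n\|\xi_i\|/(8\sqrt M)\rfloor$. Then $w_i\le n+1$ and $\sum_iw_i\le2n$. Let the random vector $Y$ equal $(2n/w_i)\xi_i$ with probability $w_i/(2n)$, and $0$ with the remaining probability. Then
\[
\E[Y]=\xi(T^*),\qquad \E\|Y\|^2\le16\sqrt M\sum_i\|\xi_i\|\le128M .
\]
The average $z$ of $h$ independent copies of $Y$ has $\E\|\xi(T^*)-z\|^2\le128M/h$, so some sample meets this bound.
\end{proof}

We can now state the algorithm. It does not need to know $\OPT$ or $M$.

\begin{tcolorbox}
\begin{enumerate}
\item Enumerate all guesses $(r,B,\omega)$. For each, enumerate all pairs of a pivot and a sample, including the trivial pair.
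\item Apply Lemma~\ref{lem:trim} to the light bidders, with weights $\lambda_i$ and accuracy $\gamma=1/(n^2h)$. The state of $T$ consists of $Q_T(r)$, $a(T)$, $\sum_{i\in T}d_i^+$, $\sum_{i\in T}d_i^-$, and the values $H_T(t)$ at the first and last point of each level set of $\omega$.
\item Among all feasible sets $B\cup T$ obtained in this way, return the most profitable one, with its best reserve.
\end{enumerate}
\end{tcolorbox}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The state has $O(\eps^{-5})$ coordinates and $h=O(\eps^{-6})$, which gives the running time.

Take the correct guess. If $a(T^*)>0$, take the pair of Lemma~\ref{lem:sample}, and otherwise take the trivial pair. Let $T'$ be the set that Lemma~\ref{lem:trim} provides for $T^*$. In the trivial case $a(T')=0$ too, so~\eqref{eq:linear} holds for both sets in either case.

The set $T'$ fits the guess. Indeed, $|T'|=|T^*|$ and $Q_{B\cup T'}(r)\le K/(2(1-\gamma))\le K$. As $\gamma\le\eta$, the required bounds on $H_{T'}$ hold at both ends of each level set of $\omega$. They hold in between because $H_{T'}$ is monotone.

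Next, $\lambda(T')\ge\lambda(T^*)$ and
\[
|a(T')d(T')-a(T^*)d(T^*)|\le3\gamma\,a(T^*)\sum_{i\in T^*}|d_i|\le18M/h .
\]
The last term of~\eqref{eq:linear} is nonnegative for $T'$ and at most $64M/h$ for $T^*$. Since $64M/h\le\eps\OPT$, we obtain
\[
\Phi(T')\ge\Phi(T^*)-2\eps\OPT\ge\ARC_r(S^*)-3\eps\OPT\ge(1-5\eps)\OPT,
\]
where the last two steps use~\eqref{eq:close} and Lemma~\ref{lem:few}. Applying~\eqref{eq:close} to $T'$ gives
\[
(1-5\eta)\,\ARC_r(B\cup T')\ge\Phi(T')-\eps\OPT\ge(1-6\eps)\OPT>0 .
\]
Hence $\ARC_r(B\cup T')\ge(1-6\eps)\OPT$.
\end{proof}

\subsection{Myerson Auction}

Welfare and optimal revenue are subadditive in the set of bidders, so inviting at most one bidder already gives an $n$-approximation. In contrast to Theorem~\ref{thm:main}, little more is possible.

\begin{theorem}\label{thm:myerson}
For every $\eps>0$, it is NP-hard to approximate $\max_S(\MYER(S)-c(S))$ within a factor $n^{1-\eps}$. The same holds for $\max_S(\E[\max_{i\in S}v_i]-c(S))$.
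\end{theorem}
\begin{proof}
Take a graph on $n\ge2$ vertices, add a loop at each vertex, and number the edges and loops $e=1,2,\dots$. Let $D=n^4$. For each $e\ni i$, let $X_i=D^{2e}$ with probability $D^{-e}$, and let $X_i=0$ with the remaining probability. These distributions have polynomial size. For $i\ne j$,
\[
\E[\min(X_i,X_j)]=\sum_{e\ni i}\sum_{f\ni j}D^{-|e-f|}.
\]
This is at least $1$ if $i$ and $j$ are adjacent, and at most $n^{-2}$ otherwise.

Set $c_i=\E[X_i]-1/n$, which is positive because of the loop. Then
\[
\E\bigl[\max_{i\in S}X_i\bigr]-c(S)=\frac{|S|}n-\E\Bigl[\sum_{i\in S}X_i-\max_{i\in S}X_i\Bigr].
\]
The last expectation is at least each $\E[\min(X_i,X_j)]$ with distinct $i,j\in S$, and at most their sum over unordered pairs. So a set containing two adjacent vertices has profit at most $0$. An independent set has profit between $|S|/(2n)$ and $|S|/n$. A $\rho$-approximation therefore gives a $2\rho$-approximation for maximum independent set, which is NP-hard to approximate within $n^{1-\eps}$ for every $\eps>0$~\cite{Zuckerman}. This proves the claim for welfare.

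For revenue, let $v_i=\E[X_i\mid X_i\ge x]$ when $X_i=x>0$, and $v_i=0$ when $X_i=0$. The virtual value at the point corresponding to $x>0$ is exactly $x$, and the virtual value at $0$ is negative. Hence $\MYER(S)=\E[\max_{i\in S}X_i]$, and the same reduction applies.
\end{proof}

\section{Conclusion}

Selecting bidders for the second price auction with anonymous reserve can be done to any fixed relative accuracy, however small the profit margin. Unless $\mathrm P=\mathrm{NP}$, this is false for the Myerson auction. For $\AR$, the type of approximation scheme is now determined in the capacity model and under the $\delta$-surplus condition: there is an EPTAS and, unless $\mathrm P=\mathrm{NP}$, no FPTAS. For arbitrary costs we have a PTAS with a large exponent, and we do not know whether an EPTAS exists.

\begin{thebibliography}{99}
\small
\bibitem{Barman} S.~Barman. Approximating Nash equilibria and dense bipartite subgraphs via an approximate version of Carath\'eodory's theorem. In \emph{STOC}, 2015.
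\bibitem{BGLT} X.~Bei, N.~Gravin, P.~Lu, and Z.~G.~Tang. Bidder subset selection problem in auction design. In \emph{SODA}, 2023. Numbering follows the arXiv version of November 2022.
\bibitem{Chen} W.~Chen, W.~Hu, F.~Li, J.~Li, Y.~Liu, and P.~Lu. Combinatorial multi-armed bandit with general reward functions. In \emph{NIPS}, 2016.
\bibitem{DKLP} S.~Dughmi, Y.~H.~Kalayci, V.~Livanos, and A.~Prasad. Batched Pandora's box. arXiv:2609.04059, 2026.
\bibitem{Elkind} E.~Elkind. Designing and learning optimal finite support auctions. In \emph{SODA}, 2007.
\bibitem{GXZ} N.~Gravin, Y.~E.~Xu, and R.~Zhou. Bidder selection problem in position auctions: A fast and simple algorithm via Poisson approximation. In \emph{WWW}, 2024.
\bibitem{Lenstra} H.~W.~Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Mathematics of Operations Research}, 8(4), 1983.
\bibitem{Liu} Y.~Liu. A PTAS for non-adaptive stochastic top-$k$ sum under general combinatorial constraints. arXiv:2609.03685, 2026.
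\bibitem{MNPR} A.~Mehta, U.~Nadav, A.~Psomas, and A.~Rubinstein. Hitting the high notes: Subset selection for maximizing expected order statistics. In \emph{NeurIPS}, 2020.
\bibitem{Myerson} R.~B.~Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1), 1981.
\bibitem{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--81.
\bibitem{SS} D.~Segev and S.~Singla. Efficient approximation schemes for stochastic probing and prophet problems. In \emph{EC}, 2021.
\bibitem{Singla} S.~Singla. The price of information in combinatorial optimization. In \emph{SODA}, 2018.
\bibitem{SVW} M.~Sviridenko, J.~Vondr\'ak, and J.~Ward. Optimal approximation for submodular and supermodular optimization with bounded curvature. \emph{Mathematics of Operations Research}, 42(4), 2017.
\bibitem{Woeginger} G.~J.~Woeginger. When does a dynamic programming formulation guarantee the existence of a fully polynomial time approximation scheme (FPTAS)? \emph{INFORMS Journal on Computing}, 12(1), 2000.
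\bibitem{Zuckerman} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3, 2007.
\end{thebibliography}

\end{document}
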